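\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\FNL}{\mathsf{FL}^{\mathsf{NL}}}
\newcommand{\Tab}{\mathcal{T}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{The Recognition of Simple-Triangle Graphs and of Linear-Interval Orders is NL-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Simple-triangle graphs, or PI graphs, are the intersection graphs of triangles with an apex on one line and a base on a parallel line. They are the incomparability graphs of the linear-interval orders. Mertzios proved that both classes can be recognized in polynomial time. We determine the exact complexity of the two recognition problems: they are $\NL$-complete. Moreover, a representation can be constructed in logarithmic space with an $\NL$ oracle, and hence in $\NC^2$. For orders, the same upper bounds hold for a much more general problem. One may prescribe for each element whether it is to be a trapezoid, a segment, or a triangle pointing up or down, and one may impose arbitrary strict inequalities between corners. For graphs, we show that such inequalities make the problem NP-complete, but that the extension of a partial simple-triangle representation can be decided in $O(n^5)$ time and in $\NC^3$.
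\end{abstract}

\section{Introduction}

Let $L_1$ and $L_2$ be two horizontal lines, with $L_1$ above $L_2$. A point of $L_1$ and an interval of $L_2$ span a triangle, and the intersection graphs of such triangles are called \emph{simple-triangle} or \emph{PI graphs}. Corneil and Kamula~\cite{CK87} introduced this class, which contains the interval graphs and the permutation graphs and is contained in the trapezoid graphs. The relation ``lies entirely to the left of'' orders the triangles. The orders that arise are the \emph{linear-interval orders}, i.e.\ the intersections of a linear order with an interval order.

The recognition problem for both classes was open until Mertzios~\cite{Mer15} solved it in $O(n^2\overline m)$ time, where $n$ and $\overline m$ are the numbers of vertices and non-edges. Takaoka simplified the algorithm by a direct reduction to 2SAT, which solves the 2-chain subgraph cover problem with forbidden edges in one of the two subgraphs~\cite{Tak17}. He then characterized the possible orderings of the apexes~\cite{Tak18} and obtained an $O(nm)$ algorithm for graphs with $m$ edges~\cite{Tak20}. If each triangle may point either up or down, then recognition is NP-complete~\cite{Mer12}.

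For the neighboring classes more is known than membership in P. Interval graph recognition is complete for deterministic logarithmic space~$\Lg$~\cite{KKLV11}. Permutation graphs are also recognizable in $\Lg$, since transitive orientability reduces to undirected connectivity~\cite{Gal67,Rei08}. Furthermore, recognition has been generalized to \emph{partial representation extension}, in which some of the objects are drawn in advance. This problem is polynomial for interval graphs~\cite{KKOSV17}, permutation graphs~\cite{KKKW12} and trapezoid graphs~\cite{KW17}. To our knowledge, neither the exact complexity of recognition nor the extension problem has been settled for PI graphs.

\medskip\noindent\textbf{Our contribution.}
We strengthen the theorem of~\cite{Mer15} in three ways.
\begin{enumerate}
\item The recognition of PI graphs and of linear-interval orders is $\NL$-complete. A representation can be computed in logarithmic space with an $\NL$ oracle, hence in $\NC^2$ and in $O(\log^2 n)$ space (Theorem~\ref{thm:main}). Unless $\Lg=\NL$, PI graphs are therefore strictly harder to recognize than interval and permutation graphs.
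\item For orders, the same upper bounds hold with prescribed shapes and arbitrary strict inequalities between corners (Theorem~\ref{thm:constrained}). This covers partial representation extension, as well as triangles whose directions are given.
\item For PI graphs, partial representation extension is decidable in $O(n^5)$ time and in $\NC^3$ (Theorem~\ref{thm:ext}). With arbitrary inequalities the graph problem becomes NP-complete (Theorem~\ref{thm:np}).
\end{enumerate}
We do not improve the sequential running time of plain recognition. Its membership in $\NL$ can also be deduced from Takaoka's 2SAT characterizations. The new parts of the first result are the lower bound and the construction of the representation, for which the algorithms of~\cite{Tak17,Tak20} use a sequence of dependent repair steps.

Our main tool is an ordering problem, which asks for a \emph{tight pair} of linear extensions of two partial orders. We relax it to a 2SAT problem on tournaments and remove directed triangles by an operation called pivoting. This operation adapts Takaoka's repair step~\cite{Tak17,Tak20}. The auxiliary elements at which we pivot come from the reduction of interval dimension to dimension~\cite{FHM94,MS94}. The priority rule that replaces sequential pivoting is in the spirit of the lexicographic method of Hell and Huang~\cite{HH95}. Combining modular decomposition with 2SAT for extension problems goes back to~\cite{KKKW12,KW17}.

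\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:tight} solves the ordering problem, and Section~\ref{sec:prelim} collects the graph-theoretic preliminaries. Section~\ref{sec:orders} treats constrained representations of orders. We prove $\NL$-completeness in Section~\ref{sec:rec} and study partial representations of graphs in Section~\ref{sec:ext}.

\section{A tractable ordering problem}\label{sec:tight}

We write $\FNL$ for the class of functions computable in logarithmic space with an $\NL$ oracle. This class is closed under composition, and its functions are computable in $\NC^2$ and in $O(\log^2 n)$ space. Its decision problems are exactly those of $\NL$, by the Immerman--Szelepcs\'enyi theorem. The problem 2SAT is $\NL$-complete. See~\cite{Pap94} for these facts. Transitive closures are computable in $\FNL$. So are linear extensions, by sorting elements according to their number of predecessors.

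A clause $\alpha\vee\beta$ gives the implications $\overline\alpha\Rightarrow\beta$ and $\overline\beta\Rightarrow\alpha$; a unit clause is the case $\alpha=\beta$. A set of literals is \emph{closed} for a 2-CNF formula if it is closed under the implications of that formula. It is \emph{consistent} if it contains no complementary pair. The following fact is standard.

\begin{lemma}\label{lem:priority}
Let $\Gamma_1,\dots,\Gamma_p$ be closed consistent sets for a 2-CNF formula, such that every variable occurs in one of them. Give each variable the value it has in the first set in which it occurs. This assignment satisfies the formula.
\end{lemma}

\begin{proof}
Suppose that $\alpha\vee\beta$ is false. Let $\Gamma_j$ be the first set containing a variable of this clause, say that of $\alpha$. Then $\overline\alpha\in\Gamma_j$, so $\beta\in\Gamma_j$. Hence $\beta$ is true, a contradiction.\qed
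\end{proof}

Applying Lemma~\ref{lem:priority} to all consistent closures of single literals, we can compute a solution of any satisfiable 2-CNF formula in $\FNL$.

\begin{definition}\label{def:tight}
Let $Q_1,Q_2$ be strict partial orders on a finite set $W$, and let $X,Y\subseteq W$. Write $u\prec w$ if $(u,w)\in Q_1\cap Q_2$. Linear extensions $<_1$ of $Q_1$ and $<_2$ of $Q_2$ form a \emph{tight pair} if, for all $x\in X$ and $y\in Y$,
\[
x<_1y\ \text{ and }\ x<_2y\quad\Longrightarrow\quad x\prec y .
\]
The elements of $Z=X\cap Y$ are called \emph{pivots}.
\end{definition}

We also allow a \emph{side condition}. It consists of a set $Z_0\subseteq Z$ that is totally ordered by each of $Q_1$ and $Q_2$, and a 2-CNF formula $\psi$ whose literals are comparisons $u<_iw$ with $u\in Z_0$ or $w\in Z_0$. Side conditions are needed only in Section~\ref{sec:ext}. Throughout this section an instance includes a possibly empty side condition, and we seek a tight pair that satisfies $\psi$.

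\subsection{The formula}

\begin{lemma}\label{lem:enlarge}
By adding at most $|W|$ pivots we may assume the following:
\begin{equation}\label{eq:sep}
\text{if $x\in X$, $y\in Y$ and $x\prec y$, then $x\preceq z\preceq y$ for some $z\in Z$.}
\end{equation}
The tight pairs of the original instance are exactly the restrictions of the tight pairs of the new one.
\end{lemma}

\begin{proof}
For $y\in Y$ let $S(y)=\{x\in X: x\prec y\}$. Add one pivot $z_S$ for each distinct non-empty set $S$ of this form. Add the following pairs to both orders, and take transitive closures:
\[
(x,z_S)\ \text{for }x\in S,\qquad (z_S,z_{S'})\ \text{for }S\subsetneq S',\qquad (z_S,y)\ \text{for }y\in Y,\ S\subseteq S(y).
\]
A path from an old element $x$ through new elements to an old element $y$ implies $x\prec y$. Hence no cycle arises, and the orders on $W$ are unchanged. It follows that \eqref{eq:sep} holds and that tight pairs restrict to tight pairs.

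Conversely, take a tight pair of the original instance. In each order insert $z_S$ directly after the last element of $S$, and sort pivots inserted at the same place by $|S|$. This gives linear extensions of the new orders. Suppose that $u\in X$ precedes $w\in Y$ in both of them, where $X$ and $Y$ now include the new pivots. Let $A=\{u\}$ if $u$ is old, and $A=S$ if $u=z_S$. Let $y=w$ if $w$ is old; if $w=z_{S'}$, choose an old $y$ with $S(y)=S'$. All elements of $A$ precede $y$ in both orders, so $A\subseteq S(y)$. In each of the four cases this gives $u\prec w$.\qed
\end{proof}

From now on we assume \eqref{eq:sep}. The formula $\phi$ has a literal $u\to_iw$ for each $i\in\{1,2\}$ and all distinct $u,w\in W$. The negation of $u\to_iw$ is $w\to_iu$, so an assignment is a pair of tournaments on $W$. The clauses are:
\begin{enumerate}
\item[(F1)] $u\to_iw$, for $(u,w)\in Q_i$.
\item[(F2)] $t\to_iu\Rightarrow t\to_iw$, or equivalently $w\to_it\Rightarrow u\to_it$, for $(u,w)\in Q_i$ and $t\notin\{u,w\}$.
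\item[(F3)] $x\to_iy\Rightarrow y\to_{3-i}x$, for distinct $x\in X$ and $y\in Y$ with $x\not\prec y$.
\end{enumerate}
We read $\psi$ as a formula in the same variables.

We also define a digraph $D$ on $W$. For distinct $x\in X$ and $y\in Y$ with $x\not\prec y$, it has the arc $(x,y)$ if $(x,y)\in Q_1$, and the arc $(y,x)$ if $(x,y)\in Q_2$. Every tight pair satisfies $\phi$, and every arc of $D$ goes forward in $<_1$. So an instance can be solvable only if $\phi\wedge\psi$ is satisfiable and $D$ is acyclic. We will show that these two conditions suffice.

\subsection{Pivoting}

Let $T$ be a solution of $\phi$ and let $z\in Z$. Define $p_i(u)$ to be $0$, $1$ or $2$ according as $u\to_iz$, $u=z$ or $z\to_iu$. \emph{Pivoting at $z$} produces the assignment $T^z$ in which $u\to_iw$ whenever $p_i(u)<p_i(w)$, and all other arcs are as in $T$. Thus an arc is reversed exactly when it is opposite to $z$ in a directed triangle.

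\begin{lemma}\label{lem:pivot}
$T^z$ is a solution of $\phi$.
\end{lemma}

\begin{proof}
Let $(u,w)\in Q_i$. Then $p_i(u)\le p_i(w)$ by (F1) and (F2), so (F1) is preserved. If $t\to_iu$ in $T^z$, then $p_i(t)\le p_i(u)\le p_i(w)$. Either $p_i(t)<p_i(w)$, or the three values coincide and (F2) for $T$ applies. In both cases $t\to_iw$ in $T^z$.

Suppose that $T^z$ violates (F3), so that it contains $x\to_1y$ and $x\to_2y$ with $x\not\prec y$. One of these arcs is new, say the first. Then $x\to_1z\to_1y\to_1x$ in $T$. Since $T^z$ contains $x\to_2y$, we have $x\to_2z$ or $z\to_2y$ in $T$. As $z\in X\cap Y$, condition (F3) gives $x\prec z$ or $z\prec y$. In either case (F2) yields $x\to_1y$ in $T$, a contradiction.\qed
\end{proof}

A solution is \emph{regular} if no pivot lies in a directed triangle of either tournament.

\begin{lemma}\label{lem:regular}
Let $T$ satisfy $\phi\wedge\psi$. Pivoting successively at all pivots, starting with those of $Z_0$, gives a regular solution of $\phi\wedge\psi$.
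\end{lemma}

\begin{proof}
In $T^z$ the pivot $z$ lies in no directed triangle. This property persists under later steps. Indeed, let $c$ lie in no directed triangle of $\to_i$. Then no arc at $c$ is reversed. Nor is an arc $u\to_iw$ with $u\to_ic\to_iw$ reversed: if $w\to_iz'\to_iu$, then $c$ and $z'$ form a directed triangle with $u$ or with $w$. So the final solution is regular.

By (F1) and (F2), no directed triangle of $\to_i$ contains a pair of $Q_i$. Hence no directed triangle contains two elements of $Z_0$, and pivoting at an element of $Z_0$ reverses no arc incident with $Z_0$. After these steps the elements of $Z_0$ lie in no directed triangle, so their arcs are never reversed. Therefore $\psi$ remains satisfied.\qed
\end{proof}

For a regular solution define the \emph{levels}
\[
s_i(u)=2\,|\{z\in Z:z\to_iu\}|+\begin{cases}1&\text{if }u\in Z,\\0&\text{otherwise.}\end{cases}
\]
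The pivots are linearly ordered by $\to_i$, and the pivots that precede any given element form an initial segment of this order. By regularity, $s_i(u)<s_i(w)$ implies $u\to_iw$. The converse holds if $u$ or $w$ is a pivot.

\begin{lemma}\label{lem:round}
Suppose that $D$ is acyclic. From the levels of a regular solution of $\phi\wedge\psi$, a tight pair satisfying $\psi$ can be computed in $\FNL$, and also in $O(|W|^2)$ time.
\end{lemma}

\begin{proof}
Let $\pi$ be a topological numbering of $D$. Define the keys
\[
\kappa_1(u)=(s_1(u),-s_2(u),\pi(u)),\qquad \kappa_2(u)=(s_2(u),-s_1(u),-\pi(u)),
\]
which we compare lexicographically. We first show that
\begin{equation}\label{eq:key}
x\in X,\ y\in Y,\ (x,y)\in Q_i\quad\Longrightarrow\quad\kappa_i(x)<\kappa_i(y).
\end{equation}
By (F1) we have $s_i(x)\le s_i(y)$. If equality holds, then $x\not\prec y$ by \eqref{eq:sep}. Then (F3) gives $y\to_{3-i}x$, so $s_{3-i}(y)\le s_{3-i}(x)$. The arc of $D$ between $x$ and $y$ orders the third coordinates as required. This proves \eqref{eq:key}.

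Let $R_i$ consist of three kinds of pairs: the pairs $(u,w)$ with $s_i(u)<s_i(w)$; the pairs of $Q_i$; and the pairs $(y,x)\in Y\times X$ with $\kappa_i(y)<\kappa_i(x)$. The level $s_i$ never decreases along $R_i$, so a cycle of $R_i$ uses no pair of the first kind. As $Q_i$ is acyclic, it uses a pair of the third kind. If $(y,x)$ and $(y',x')$ are successive pairs of the third kind on the cycle, then $x=y'$ or $(x,y')\in Q_i$. By \eqref{eq:key} we get $\kappa_i(y)<\kappa_i(x)\le\kappa_i(y')$, which cannot hold all around a cycle. So $R_i$ is acyclic. Let $<_i$ be a linear extension of it.

The order $<_i$ agrees with $\to_i$ on all pairs containing a pivot, so $\psi$ holds. Suppose that $x\in X$ precedes $y\in Y$ in both orders. Then $\kappa_1(x)<\kappa_1(y)$ and $\kappa_2(x)<\kappa_2(y)$. By the form of the keys, this forces $s_1(x)<s_1(y)$ and $s_2(x)<s_2(y)$. Hence $x\to_1y$ and $x\to_2y$, and (F3) gives $x\prec y$.\qed
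\end{proof}

\subsection{Avoiding sequential pivoting}

Each step in Lemma~\ref{lem:regular} depends on the previous ones. We now compute suitable levels without carrying out these steps.

\begin{lemma}\label{lem:parallel}
If $\phi\wedge\psi$ is satisfiable, then the levels of some regular solution can be computed in $\FNL$.
\end{lemma}

\begin{proof}
Compute a solution $T$ of $\phi\wedge\psi$. For each pivot $z$, take the literals $u\to_iw$ with $p_i(u)<p_i(w)$, where $p_i$ is defined by $T$ and $z$. Let $\Gamma_z$ be their closure under (F2) and (F3). By Lemma~\ref{lem:pivot}, all literals of $\Gamma_z$ are true in $T^z$. Thus $\Gamma_z$ is consistent. It is also closed for $\phi$, since it contains the negation of no unit clause.

\smallskip\noindent\emph{Claim.} If $\Gamma_z$ contains $u\to_iw$ and $c\notin\{u,w\}$ is a pivot, then $\Gamma_z$ contains $u\to_ic$ or $c\to_iw$.

\smallskip
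We use induction on the length of a derivation. The claim is clear when $p_i(u)<p_i(w)$.

Suppose that $t\to_iw$ is derived by (F2) from $t\to_iu$, where $(u,w)\in Q_i$. If $c=u$, we are done. Otherwise $\Gamma_z$ contains $t\to_ic$ or $c\to_iu$, and the latter yields $c\to_iw$. The other form of (F2) is symmetric.

Suppose that $y\to_jx$ is derived by (F3) from $x\to_iy$, where $j=3-i$. By induction, $\Gamma_z$ contains $x\to_ic$ or $c\to_iy$. There are four cases.
\begin{itemize}
\item It contains $x\to_ic$, and $x\not\prec c$. Then (F3) gives $c\to_jx$.
\item It contains $x\to_ic$, and $x\prec c$. Then (F2), applied to $y\to_jx$, gives $y\to_jc$.
\item It contains $c\to_iy$, and $c\not\prec y$. Then (F3) gives $y\to_jc$.
\item It contains $c\to_iy$, and $c\prec y$. Then (F2), applied to $y\to_jx$, gives $c\to_jx$.
\end{itemize}
This proves the claim.

\smallskip
Apply Lemma~\ref{lem:priority} to $\phi$ and the following list: first the sets $\Gamma_z$ with $z\in Z_0$, then the other sets $\Gamma_z$, and finally the set of literals true in $T$. Let $T^*$ be the resulting solution of $\phi$. For $z\in Z_0$, the set $\Gamma_z$ determines all arcs at $z$. It agrees with $T$ on the arcs incident with $Z_0$, because $T^z$ does (see the proof of Lemma~\ref{lem:regular}). Hence $T^*$ satisfies $\psi$.

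Both tournaments of $T^*$ are transitive on $Z$. Suppose instead that $b\to_ic\to_id\to_ib$ for pivots $b,c,d$. Let $\Gamma_z$ be the first set in which one of these three variables occurs, say $b\to_ic\in\Gamma_z$. By the claim, $\Gamma_z$ contains $b\to_id$ or $d\to_ic$. That literal is then true in $T^*$, a contradiction.

Let $\phi'$ be $\phi\wedge\psi$ together with the clauses (F1) and (F2), for $\to_i$, of all pairs $(u,w)$ of pivots with $u\to_iw$ in $T^*$. Applying Lemma~\ref{lem:regular} to $T^*$ reverses no arc between two pivots, so the regular solution obtained satisfies $\phi'$. Thus $\phi'$ is satisfiable, and we compute a solution $T'$ of it.

No directed triangle of $T'$ contains two pivots. Hence pivoting reverses no arc incident with a pivot, and it preserves this property. The regular solution obtained from $T'$ by Lemma~\ref{lem:regular} therefore has the same arcs at pivots as $T'$, and its levels can be read directly from $T'$.

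The whole computation is a composition of a constant number of functions in $\FNL$.\qed
\end{proof}

\begin{theorem}\label{thm:tight}
A tight pair satisfying a given side condition exists if and only if $\phi\wedge\psi$ is satisfiable and $D$ is acyclic. This can be decided in $\NL$. Such a pair can be computed in $\FNL$, and also in $O(|W|^3+|\psi|)$ time.
\end{theorem}

\begin{proof}
Necessity was noted above, and sufficiency follows from Lemmas~\ref{lem:regular} and~\ref{lem:round}. The space bounds follow from Lemmas~\ref{lem:enlarge}, \ref{lem:round} and~\ref{lem:parallel}. For the time bound, $\phi$ has $O(|W|^3)$ clauses, 2SAT is solvable in linear time~\cite{APT79}, and each pivoting step takes $O(|W|^2)$ time.\qed
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The triangle of a vertex $v$ has apex $a_v\in L_1$ and base $[l_v,r_v]\subseteq L_2$. It is \emph{left of} the triangle of $w$ if $a_v<a_w$ and $r_v<l_w$. Two triangles are disjoint exactly when one is left of the other. The same terminology applies to trapezoids and segments between $L_1$ and $L_2$.

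All representations, including partial ones, are in \emph{general position}: different objects have no common corner. For recognition this is no restriction. A representation is specified by the orders of its corners on the two lines.

We use two known facts. The first is from~\cite{COS08}, and the second is from~\cite{CK87,Tak18}.

\begin{lemma}\label{lem:invariant}
If $G$ is a PI graph, then every transitive orientation of its complement $\overline G$ is a linear-interval order.
\end{lemma}

\begin{lemma}\label{lem:22}
Suppose that $u$ is left of $u'$, that $w$ is left of $w'$, and that each of $u,u'$ meets each of $w,w'$. Then $a_{u'}<a_w$ or $a_{w'}<a_u$.
\end{lemma}

\begin{proof}
By symmetry let $r_u<r_w$. Then $r_u<l_{w'}$. Since $u$ meets $w'$, we have $a_{w'}<a_u$.\qed
\end{proof}

\subsection{Modules}

A \emph{module} of $G$ is a non-empty vertex set $M$ such that every vertex outside $M$ is adjacent to all of $M$ or to none of it. A module is \emph{strong} if it is disjoint from, contained in, or contains every other module. The strong modules form a tree under inclusion, which is computable in logarithmic space~\cite{Gru19} and in polynomial time.

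We call a strong module $M$ \emph{coconnected} if $|M|\ge2$ and $\overline G[M]$ is connected. Such a module is \emph{parallel} if $G[M]$ is disconnected, and \emph{prime} otherwise.

Suppose that $\overline G$ is a comparability graph. By Gallai's theorem~\cite{Gal67}, its transitive orientations correspond to independent \emph{choices} at the coconnected modules:
\begin{itemize}
\item at a parallel module, a linear order of its children;
\item at a prime module, one of the two mutually reverse transitive orientations of the quotient of $\overline G$ on its children.
\end{itemize}
Each non-edge of $G$ is oriented by the choice at the smallest strong module containing it. In particular, an outside vertex that is not adjacent to a strong module precedes all of it or follows all of it.

The two orientations of a prime quotient are the classes of the equivalence generated by $(u,v)\sim(u,v')$ and $(v,u)\sim(v',u)$, where $uv,uv'\notin E(G)$ and $vv'\in E(G)$. Hence in $\FNL$ we can construct a candidate orientation of $\overline G$ and test it. This either finds a transitive orientation or shows that there is none.

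\section{Constrained representations of orders}\label{sec:orders}

\begin{definition}\label{def:constrained}
An instance of the \emph{constrained representation problem} consists of an irreflexive relation $P$ on a set $V$, two sets $V_1,V_2\subseteq V$, and for each $i\in\{1,2\}$ a set $I_i$ of strict inequalities between corners on $L_i$. A solution assigns a trapezoid to each $v\in V$ so that:
\begin{itemize}
\item $v$ is left of $w$ if and only if $(v,w)\in P$;
\item the side of $v$ on $L_i$ is a single point if and only if $v\in V_i$;
\item all inequalities of $I_1$ and $I_2$ hold.
\end{itemize}
\end{definition}

The elements of $V_1\cap V_2$ are segments. As before we allow a side condition. It consists of a set of segments whose corners are totally ordered on each line by the required inequalities, including those implied by $P$, and a 2-CNF formula $\psi$. Each literal of $\psi$ compares a corner of one of these segments with another corner on the same line.

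\begin{theorem}\label{thm:constrained}
The constrained representation problem on $n$ elements, with or without a side condition, is in $\NL$. A solution can be computed in $\FNL$, and also in $O(n^3+|\psi|)$ time.
\end{theorem}

\begin{proof}
For each $v\in V$ take elements $x_v\in X$ and $y_v\in Y$, which stand for its right and its left side. Let $x_v=y_v$ exactly when $v$ is a segment, and put $W=X\cup Y$. Each corner $c$ on $L_i$ gets a first and a last representative $c^-,c^+\in W$, as follows.
\begin{itemize}
\item If $v\notin V_i$, both representatives of its left corner are $y_v$, and both representatives of its right corner are $x_v$. We put $(y_v,x_v)$ into $Q_i$.
\item If $v\in V_i$, its single corner has $c^-=x_v$ and $c^+=y_v$. Unless $v$ is a segment, we put $(x_v,y_v)$ into $Q_i$.
\end{itemize}
The required inequalities on $L_i$ are those of $I_i$ and, for each $(v,w)\in P$, that the right corner of $v$ precedes the left corner of $w$. For each required inequality $c<d$ we put $(c^+,d^-)$ into $Q_i$. We then take transitive closures. Note that $(v,w)\in P$ implies $x_v\prec y_w$. We reject if some $Q_i$ has a cycle, or if $x_v\prec y_w$ for some $v\ne w$ with $(v,w)\notin P$. In $\psi$ we replace each corner $c$ by $c^+$.

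Given a solution, replace each corner by its one or two representatives, placed consecutively. This gives linear extensions of $Q_1$ and $Q_2$. For $v\neq w$, the element $x_v$ precedes $y_w$ in both exactly when $(v,w)\in P$. Also, $x_v$ never precedes $y_v$ in both. So we did not reject, and the two extensions form a tight pair satisfying $\psi$.

Conversely, given such a pair, place each corner $c$ on $L_i$ at the rank of $c^+$ in $<_i$. The shapes are as prescribed, and all required inequalities and $\psi$ hold. If $v$ is left of $w$, then $x_v<_iy_w$ for both $i$. Thus $x_v\prec y_w$, and so $(v,w)\in P$. The result now follows from Theorem~\ref{thm:tight}.\qed
\end{proof}

The case $V_1=V$, $V_2=\emptyset$ is that of linear-interval orders. If $V_1,V_2$ partition $V$, we obtain triangles with prescribed directions. To extend a partial representation of an order, let $I_i$ be the order of the predrawn corners on $L_i$. An increasing homeomorphism of each line then moves these corners to their given positions.

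\begin{remark}
Theorem~\ref{thm:tight} also solves the 2-chain subgraph cover problem with forbidden edges in \emph{both} subgraphs, extending~\cite{Tak17}. Let the bipartite graph have sides $X$ and $Y$, and let $F_1,F_2$ be the forbidden edge sets, which must be disjoint. Let $Q_i\subseteq X\times Y$ consist of the non-edges and $F_i$. The required chain subgraphs are the graphs $\{xy:y<_ix\}$ given by a tight pair.
\end{remark}

\section{The recognition of linear-interval orders and PI graphs}\label{sec:rec}

We now reduce 2SAT to recognition. Let $\varphi$ be a 2-CNF formula with variables numbered $1,\dots,k$. We may assume that each clause has two distinct variables: tautologies can be dropped, and a unit clause can be replaced by two clauses with a fresh variable.

Let $\ind(\sigma)$ be the number of the variable of a literal $\sigma$. Add two symbols $\bot$ and $\top$, with $\ind(\bot)=0$ and $\ind(\top)=k+1$. Write $\sigma\sqsubseteq\tau$ if $\sigma=\tau$ or $\ind(\sigma)<\ind(\tau)$. Write each clause as an implication $\sigma\Rightarrow\tau$ with $\ind(\sigma)<\ind(\tau)$.

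The order $P_\varphi$ has elements $[\bot,\sigma]$ and $[\sigma,\top]$ for each literal $\sigma$, and an element $[\sigma,\tau]$ for each clause $\sigma\Rightarrow\tau$. Its relation is
\[
[\sigma,\tau]<[\sigma',\tau']\quad\Longleftrightarrow\quad\tau\sqsubseteq\sigma'.
\]
This relation is irreflexive and transitive, because in every element the first entry has a smaller index than the second.

\begin{lemma}\label{lem:hard}
$P_\varphi$ is a linear-interval order if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
($\Rightarrow$) Take a representation. For a literal $\sigma$, any two chains $[\,\cdot\,,\sigma]<[\sigma,\cdot\,]$ and $[\,\cdot\,,\overline\sigma]<[\overline\sigma,\cdot\,]$ have no comparabilities between them. By Lemma~\ref{lem:22}, both apexes of one chain precede both apexes of the other. Declare $\sigma$ true if $a_{[\bot,\sigma]}<a_{[\bot,\overline\sigma]}$. This defines a truth assignment.

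Suppose that a clause element $y=[\sigma,\tau]$ has $\sigma$ true and $\tau$ false. The chains $[\bot,\sigma]<y$ and $[\bot,\overline\sigma]<[\overline\sigma,\top]$ give $a_y<a_{[\bot,\overline\sigma]}$. Since $\tau$ is false, we have $a_{[\overline\tau,\top]}<a_{[\tau,\top]}$. Hence the chains $y<[\tau,\top]$ and $[\bot,\overline\tau]<[\overline\tau,\top]$ give $a_{[\overline\tau,\top]}<a_y$. But $[\bot,\overline\sigma]<[\overline\tau,\top]$ in $P_\varphi$, so
\[
a_y<a_{[\bot,\overline\sigma]}<a_{[\overline\tau,\top]}<a_y ,
\]
a contradiction. So the assignment satisfies $\varphi$.

\smallskip
($\Leftarrow$) Fix a satisfying assignment. For a literal $\sigma$ of index $j$, let $(h_1(\sigma),h_2(\sigma))$ be $(2j,2j+1)$ if $\sigma$ is true, and $(2j+1,2j)$ if $\sigma$ is false. Let $h_i(\bot)=0$ and $h_i(\top)=2k+2$.

Give $[\sigma,\tau]$ the base $[h_2(\sigma)+\frac13,\,h_2(\tau)-\frac13]$. Put its apex at $h_1(\tau)-\frac13$ if $\tau$ is a false literal, and at $h_1(\sigma)+\frac13$ otherwise. The apex lies strictly between $h_1(\sigma)$ and $h_1(\tau)$. Since $\varphi$ is satisfied, it is at $h_1(\sigma)+\frac13$ whenever $\sigma$ is a true literal.

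The base of $u=[\sigma,\tau]$ precedes that of $w=[\sigma',\tau']$ exactly when $h_2(\tau)\le h_2(\sigma')$. This happens in two cases.
\begin{itemize}
\item $\tau\sqsubseteq\sigma'$. Then $a_u<h_1(\tau)\le h_1(\sigma')<a_w$, so $u$ is left of $w$.
\item $\sigma'$ is a true literal and $\tau$ is its negation. Then $a_w=h_1(\sigma')+\frac13<h_1(\tau)-\frac13=a_u$, so $u$ meets $w$.
\end{itemize}
The triangles therefore represent $P_\varphi$. A small perturbation puts them in general position.\qed
\end{proof}

\begin{theorem}\label{thm:main}
The recognition of linear-interval orders and the recognition of PI graphs are $\NL$-complete under logarithmic-space many-one reductions. On a positive instance a representation can be computed in $\FNL$, and hence in $\NC^2$ and in $O(\log^2n)$ space.
\end{theorem}

\begin{proof}
For orders, apply Theorem~\ref{thm:constrained} with $V_1=V$ and $V_2=\emptyset$. The apexes give the linear order and the bases give the interval order. For a graph $G$, first compute a transitive orientation of $\overline G$, and reject if there is none. By Lemma~\ref{lem:invariant}, $G$ is a PI graph exactly when this orientation is a linear-interval order.

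The order $P_\varphi$ and its incomparability graph are computable from $\varphi$ in logarithmic space. Hardness of both problems follows from Lemmas~\ref{lem:hard} and~\ref{lem:invariant}.\qed
\end{proof}

\section{Extending partial representations of PI graphs}\label{sec:ext}

Let $G=(V,E)$ be a graph on $n$ vertices, and suppose that triangles representing $G[K]$ are predrawn for a set $K\subseteq V$. An \emph{extension} is a PI representation of $G$ that contains these triangles. Lemma~\ref{lem:invariant} no longer suffices here, because only some transitive orientations of $\overline G$ may be compatible with the drawing.

By Theorem~\ref{thm:main} we may assume that $K\neq\emptyset$, and that a PI representation $R_0$ of $G$ is available, unrelated to the predrawn triangles. A module is \emph{located} if it meets $K$. In each located strong module we fix one predrawn vertex, its \emph{marker}.

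\subsection{Restricting the orientations}

The following choices at a coconnected module $M$ are called \emph{admissible}.
\begin{itemize}
\item If $M$ is not located, the choice made by $R_0$.
\item If $M$ is located and prime, both choices.
\item If $M$ is located and parallel, the located children are ordered by the apexes of their markers. The other children are consecutive and ordered as in $R_0$. They directly follow the first located child if there are at least two located children. Otherwise they either precede or follow the only located child.
\end{itemize}
There are at most two admissible choices at each module. An extension is \emph{tidy} if all its choices are admissible.

\begin{lemma}\label{lem:tidy}
If an extension exists, then a tidy extension exists.
\end{lemma}

\begin{proof}
Let $M$ be coconnected, and let $u,u'\in M$ with $u$ left of $u'$. Draw any triangle between $u$ and $u'$. Every outside vertex adjacent to $M$ meets both $u$ and $u'$, so it meets the new triangle. Every other outside vertex lies on one side of all of $M$, and so on that side of the new triangle.

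If $M$ is not located, we may therefore replace it by a narrow copy of its drawing in $R_0$, placed in the gap between $u$ and $u'$.

Let $M$ be located and parallel, with at least one unlocated child. If it has at least two located children, take the gap between the first located child and the next child. Otherwise take a gap between the located child and a neighboring child. Remove all unlocated children, and insert a narrow copy of their drawing in $R_0$ into this gap.

Each operation makes the choice at $M$ admissible. Any other choice that it changes is at an unlocated module and becomes that of $R_0$. Applying the operations to all such modules proves the lemma.\qed
\end{proof}

Let $\mathcal M$ consist of $V$ and all located coconnected modules. The \emph{blocks} of $M\in\mathcal M$ are the maximal members of $\mathcal M$ properly contained in $M$. They are coconnected and pairwise disjoint. In a representation, write
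\[
\rho(M)=\min_{v\in M}r_v,\qquad\lambda(M)=\max_{v\in M}l_v .
\]
For a coconnected module we have $\rho(M)<\lambda(M)$. We will show that a block can be summarized by the values of these two parameters that it can attain.

\subsection{The tables}

Let $\Theta$ consist of the predrawn corners on $L_2$ together with $\pm\infty$. We define a table $\Tab(M)\subseteq\Theta\times\Theta$ for each $M\in\mathcal M$, assuming that the tables of its blocks are already defined.

Form a graph $H_M$ from $G[M\cup K]$ as follows. For each block $B$, delete $B\setminus K$ and add two new vertices $f_B$ and $g_B$. They are adjacent to each other and to $B\cap K$. Towards the rest of the graph they have the adjacencies of $B$. In particular, the new vertices of two blocks are adjacent exactly when the blocks are.

Fix an admissible choice at $M$; if $M=V$ is not coconnected, no choice is needed. We orient the non-edges of $H_M$ by three rules.
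\begin{itemize}
\item A non-edge within $K$ is oriented as drawn.
\item Any other non-edge with an end $w\in K\setminus M$ is oriented like the non-edge between $w$ and the marker of $M$.
\item Any remaining non-edge is oriented by the admissible choice at the smallest strong module containing it, where $f_B$ and $g_B$ stand for vertices of $B$. That module is either $M$ or unlocated.
\end{itemize}
Call the resulting relation $P$.

For $(t,t')\in\Theta\times\Theta$, the problem $\Pi(M,t,t')$ asks for a representation of $P$, for some admissible choice at $M$. The new vertices must be segments and all other vertices triangles. We denote the lower ends of $f_B$ and $g_B$ by $\lambda_B$ and $\rho_B$, respectively. The constraints are:
\begin{enumerate}
\item[(C1)] The predrawn corners appear in their given order.
\item[(C2)] $r_v>t$ and $l_v<t'$ for all vertices $v$ of $H_M$ outside $K\setminus M$.
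\item[(C3)] For each block $B$ we have $\rho_B<\lambda_B$, and $a_{f_B}<a_k<a_{g_B}$ for all $k\in B\cap K$.
\item[(C4)] If $B,B'$ are adjacent blocks and the marker of $B$ has its apex left of that of $B'$, then $a_{g_B}<a_{f_{B'}}$ and $\lambda_{B'}<\rho_B$.
\item[(C5)] Let $v\in M\setminus K$ lie in no block and be adjacent to a block $B$. If some non-neighbor of $v$ in $(M\cup K)\setminus B$ is adjacent to $B$, then $a_v<a_{f_B}$ or $a_v>a_{g_B}$.
\item[(C6)] For each block $B$ and each $(s,s')\in(\Theta\times\Theta)\setminus\Tab(B)$, we have $\rho_B<s$ or $\lambda_B>s'$.
\end{enumerate}
Comparisons with $\pm\infty$ are read as truth values. The corners of the new segments are totally ordered on each line by (C3), (C4) and $P$. So (C5) and (C6) form a side condition, and Theorem~\ref{thm:constrained} applies to each of the at most two choices.

Let $\Tab(M)$ be the set of pairs $(t,t')$ for which $\Pi(M,t,t')$ is solvable. This set is closed under \emph{weakening}, i.e.\ under decreasing $t$ and increasing $t'$. Hence (C6) is equivalent to
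\begin{equation}\label{eq:table}
\bigl(\max\{s\in\Theta:s<\rho_B\},\ \min\{s'\in\Theta:s'>\lambda_B\}\bigr)\in\Tab(B)\quad\text{for each block }B.
\end{equation}

\begin{lemma}\label{lem:complete}
Let $M\in\mathcal M$ and $t,t'\in\Theta$. If $t<\rho(M)$ and $\lambda(M)<t'$ in some tidy extension, then $(t,t')\in\Tab(M)$.
\end{lemma}

\begin{proof}
We use induction on $|M|$. Restrict the extension to $M\cup K$ and take the choice that it makes at $M$. For each block $B$, let $\alpha$ and $\beta$ be its leftmost and rightmost apex. For a sufficiently small $\varepsilon>0$, draw $f_B$ from $\alpha-\varepsilon$ to $\lambda(B)+\varepsilon$, and $g_B$ from $\beta+\varepsilon$ to $\rho(B)-\varepsilon$. These two segments cross, and (C1)--(C3) hold. A vertex or block that is not adjacent to $B$ lies on one side of all of $B$, and hence on that side of both segments.

Next, let $v$ belong to $B$ or be adjacent to $B$. We show that $v$ meets $f_B$; the argument for $g_B$ is symmetric. If $v$ is left of $f_B$, then $v\notin B$, and $v$ is left of the vertex of $B$ that attains $\lambda(B)$. This is impossible. Now let $m\in B$ have apex $\alpha$. It has a non-neighbor in $B$, necessarily to its right, so $r_m<\lambda(B)$. If $v$ is right of $f_B$, then $v\notin B$ and $v$ is right of $m$, which is again impossible.

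Let $v,v'\notin B$ be non-adjacent to each other and both adjacent to $B$. Apply Lemma~\ref{lem:22} to this pair and to each non-edge of $B$. Since $\overline G[B]$ is connected, $a_v$ and $a_{v'}$ both precede all apexes of $B$, or both follow them. This proves (C5).

If $B'$ is a block adjacent to $B$, the same statement and the connectivity of $\overline G[B']$ put all apexes of $B'$ on one side of those of $B$, say the right. Adjacency then gives $l_{m'}<r_m$ for all $m\in B$ and $m'\in B'$. So (C4) holds, and the segments of $B$ cross those of $B'$. Thus we have a representation of $P$. Finally, (C6) follows from \eqref{eq:table} and the induction hypothesis.\qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $(t,t')\in\Tab(M)$, then the predrawn triangles extend to a representation of $G[M\cup K]$ with $t<\rho(M)$ and $\lambda(M)<t'$.
\end{lemma}

\begin{proof}
We again use induction. Take a solution of $\Pi(M,t,t')$, with the predrawn corners at their given positions. For each block $B$, let $\Delta_B$ be the trapezoid with upper side $[a_{f_B},a_{g_B}]$ and lower side $[\rho_B,\lambda_B]$. Its diagonals are $f_B$ and $g_B$. An object that misses both diagonals lies on one side of $\Delta_B$.

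\smallskip\noindent\emph{Enlarging bases.}
Let $v\in M\setminus K$ lie in no block, be adjacent to $B$, and have its apex in the upper side of $\Delta_B$. By (C5), every non-neighbor $w$ of $v$ in $H_M$ is non-adjacent to $f_B$ and $g_B$. If $w$ is a new vertex of another block, this follows by applying (C5) to the marker of that block. As $v$ meets $\Delta_B$, the vertex $w$ lies on the same side of $\Delta_B$ as of $v$. We may thus enlarge the base of $v$ to contain $[\rho_B,\lambda_B]$ and still have a solution. Do this successively for all such pairs $v,B$.

\smallskip\noindent\emph{Fitting a block into its trapezoid.}
Let $(s,s')$ be the pair in \eqref{eq:table}. By induction there is a representation of $G[B\cup K]$, containing the predrawn triangles, with $s<\rho(B)$ and $\lambda(B)<s'$. By an increasing homeomorphism of $L_2$ that fixes the predrawn corners, we may assume that $\rho_B<\rho(B)$ and $\lambda(B)<\lambda_B$. Indeed, move the corners in the interval of $L_2\setminus\Theta$ containing $\rho_B$ to the right of $\rho_B$, and those in the interval containing $\lambda_B$ to the left of $\lambda_B$. If the two intervals coincide, move these corners into $(\rho_B,\lambda_B)$.

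Now modify the triangles of $B\setminus K$. Move left ends that precede $\rho_B$ to just after $\rho_B$, and right ends that follow $\lambda_B$ to just before $\lambda_B$. Move apexes outside the upper side of $\Delta_B$ to just inside its nearer end, preserving their order. The triangles of $B\setminus K$ now lie in $\Delta_B$. Moreover, the modification preserves all intersections and non-intersections among the triangles $v$ that satisfied
\begin{equation}\label{eq:safe}
l_v<\lambda_B,\qquad r_v>\rho_B,\qquad\text{and}\qquad v\in B\ \text{ or }\ \bigl(v\in K\text{ and }a_{f_B}<a_v<a_{g_B}\bigr).
\end{equation}
The reason is that, among these triangles, it changes no comparison between two apexes (by (C3)) and no comparison between a left end and a right end. All vertices of $B$ satisfy \eqref{eq:safe}.

\smallskip\noindent\emph{Combining the drawings.}
For every block $B$, replace $f_B$ and $g_B$ by these triangles of $B\setminus K$. It remains to check the pairs with $m\in B\setminus K$ and $v\in(M\cup K)\setminus B$.

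Suppose that $v$ is not adjacent to $B$. Then $v$, or the trapezoid $\Delta_{B'}$ into which it was fitted, is disjoint from $\Delta_B$. So $v$ misses $m$.

Suppose that $v$ is adjacent to $B$. If $v\in B'\setminus K$ for another block $B'$, then $v$ meets $m$ by (C4). Otherwise $v$ is a vertex of $H_M$ that meets $f_B$ and $g_B$, and one of the following applies.
\begin{itemize}
\item If $a_v<a_{f_B}$, then $r_v>\lambda_B$, so $v$ meets $m$. The case $a_v>a_{g_B}$ is symmetric.
\item If $a_{f_B}<a_v<a_{g_B}$ and $v\notin K$, then the enlarged base of $v$ contains that of $m$.
\item If $a_{f_B}<a_v<a_{g_B}$ and $v\in K$, then $v$ satisfies \eqref{eq:safe}, because it meets both diagonals. It met $m$ before the modification, so it still does.
\end{itemize}
Finally, (C2) gives $t<\rho_B<\lambda_B<t'$ for every block, as well as the required bounds for all vertices of $M$ that occur in $H_M$.\qed
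\end{proof}

\subsection{The extension algorithm}

\begin{theorem}\label{thm:ext}
Whether a partial PI representation of an $n$-vertex graph has an extension can be decided in $O(n^5)$ time, and an extension can be constructed within the same bound. The decision problem is in $\NC^3$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:tidy}--\ref{lem:sound}, an extension exists if and only if $(-\infty,+\infty)\in\Tab(V)$.

Each problem $\Pi(M,t,t')$ has $O(n)$ elements and $O(n^3)$ side clauses, so it is solved in $O(n^3)$ time by Theorem~\ref{thm:constrained}. As a table is closed under weakening, it is determined by $O(n)$ such tests along its staircase boundary. There are $O(n)$ tables, so the total time is $O(n^5)$. The proof of Lemma~\ref{lem:sound} constructs an extension with one further solution of some $\Pi(M,t,t')$ for each $M\in\mathcal M$.

For the parallel bound, choose a largest block of each $M\in\mathcal M$ that has a block, and call it \emph{heavy}. This divides the tree $\mathcal M$ into heavy paths. Every path from the root passes through $O(\log n)$ non-heavy blocks.

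Let $B$ be the heavy block of $M$. Let $\Tab(M\mid s,s')$ be the table obtained for $M$ when $\Tab(B)$ is replaced by the set of all weakenings of $(s,s')$. By \eqref{eq:table},
\[
\Tab(M)=\bigcup_{(s,s')\in\Tab(B)}\Tab(M\mid s,s').
\]
Suppose that the tables of all non-heavy blocks attached to a heavy path are known. By Theorem~\ref{thm:constrained}, the table at the bottom of the path and all sets $\Tab(M\mid s,s')$ along it can be computed in $\FNL$. The displayed identity then reduces the computation of all tables on the path to reachability in a digraph on triples $(M,t,t')$. Thus $O(\log n)$ rounds suffice, each computable in $\FNL$ and hence in $\NC^2$.\qed
\end{proof}

In Theorem~\ref{thm:ext} the partial representation cannot be replaced by the arbitrary inequalities of Theorem~\ref{thm:constrained}, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:np}
It is NP-complete to decide whether a graph has a PI representation that satisfies given strict inequalities between base endpoints. This holds even for complements of perfect matchings.
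\end{theorem}

\begin{proof}
Membership in NP is clear. It is NP-complete to decide whether the vertices of a loopless digraph can be partitioned into two sets that induce acyclic subgraphs~\cite{BFJKM04}. Given such a digraph on $\{1,\dots,k\}$, take the graph with vertices $u_i,w_i$ whose only non-edges are the pairs $u_iw_i$. For each arc $(i,j)$ require $l_{w_i}<r_{u_j}$ and $l_{u_i}<r_{w_j}$.

Given a representation, color $i$ red if $u_i$ is left of $w_i$, and blue otherwise. A red arc $(i,j)$ gives $r_{u_i}<l_{w_i}<r_{u_j}$, and a blue arc gives $r_{w_i}<l_{u_i}<r_{w_j}$. So both color classes are acyclic.

Conversely, given such a coloring, renumber the vertices so that $i<j$ for every monochromatic arc $(i,j)$. Let the left member of the $i$th pair be $u_i$ if $i$ is red, and $w_i$ otherwise. Give the left member apex $-2i$ and base $[0,2i]$. Give the right member apex $-2i+1$ and base $[2i+1,2k+2]$.

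For $i<j$, the apexes of pair $j$ precede those of pair $i$, and both left ends of pair $i$ precede both right ends of pair $j$. So the triangles represent the graph, and the inequalities of monochromatic arcs hold. For a bichromatic arc, one inequality has left side $0$ and the other has right side $2k+2$, so both hold. A small perturbation gives general position.\qed
\end{proof}

\section{Concluding remarks}

The recognition of simple-triangle graphs and of linear-interval orders has exactly the complexity of 2SAT, and a representation can be constructed within the corresponding function class. For orders this remains true under prescribed shapes and arbitrary strict inequalities between corners.

Two questions remain. First, partial representation extension for PI graphs is $\NL$-hard by Theorem~\ref{thm:main} and lies in $\NC^3$ by Theorem~\ref{thm:ext}, but we have not determined whether it belongs to $\NL$. Second, our extension results assume general position, and we have not treated predrawn triangles that share corners.

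\end{document}
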